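# Thin-Shells and Thin-Shell Wormholes with Impulsive Curvature in New Massive Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive necessary and sufficient junction conditions for timelike layers in 2+1-dimensional cosmological new massive gravity. The layers are limits of smooth metrics with bounded extrinsic curvature, and no symmetry is assumed. The traceless part of the extrinsic curvature must be continuous, but its trace may jump. The surface stress is cubic in this jump and independent of the internal profile of the layer. We then classify all circular shells, static or moving, in a family of vacua previously found to admit none. The family contains radially stable, asymptotically anti-de Sitter thin-shells and thin-shell wormholes obeying the dominant energy condition, and we determine the couplings for which they occur. We also give smooth versions of both that obey this condition at every point.

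## I. INTRODUCTION

Thin-shells (TSs) are among the few self-gravitating systems whose motion can be found exactly. In 1966 Israel related their surface stress to the jump of the extrinsic curvature [1]. Visser later joined two exterior regions in this way to obtain thin-shell wormholes (TSWs) [2], and Poisson and Visser analyzed their radial stability with an effective potential [3]. In general relativity such a throat has negative energy density, which motivates the search for TSWs in other theories.

With quadratic curvature terms, a jump of the extrinsic curvature produces products of distributions. In Gauss-Bonnet gravity these combine into junction conditions (JCs) cubic in the extrinsic curvature [4], which can be understood through thick walls [5]. Bueno *et al.* recently showed, for spherical shells in Lovelock and quasi-topological gravities, that the singular products are exact differentials [6]. All these cases have second-order equations.

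For fourth-order equations, the JCs of Deruelle, Sasaki and Sendouda [7] and of Reina, Senovilla and Vera (RSV) [8] require a continuous extrinsic curvature when a Ricci-squared term is present. Senovilla's recent general treatment, based on linear distribution theory, keeps this requirement [9]. RSV note that squared delta functions can formally cancel, but set this aside for lack of a rigorous treatment. Chu and Tan allow jumps subject to regularity constraints, using an even delta sequence and keeping only the stress integrated across the layer [10]. Ramirez and Martínez obtain JCs from boundary terms, for couplings different from those considered here [11].

Cosmological new massive gravity (CNMG) was introduced by Bergshoeff, Hohm and Townsend [12]. At a special coupling it has hairy black holes, studied together with smooth vacuum wormholes by Oliva, Tempo and Troncoso [13]. Camara da Silva and Sotkov constructed planar scalar domain walls and computed their tensions [14], and Maeda found a collapsing null-dust solution [15]. Forghani, Mazharimousavi and Halilsoy applied the JCs of [7,8] to the standard static circular vacua [16]. They found no TS, and found TSWs only between product spacetimes, with vanishing surface stress.

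In this paper we show that this obstruction comes from the requirement of a continuous extrinsic curvature, which CNMG does not need. The cancellation of the squared delta function in the Lagrangian for a pure-trace jump can already be read off from the formal expression in [8]. We prove that the full field equations then have a profile-independent limit, compute it, and show that no other jump is possible. With these JCs we find every circular shell between the vacua of [16]. These include stable TSs and TSWs made of ordinary matter.

Section II recalls the theory and its solutions. Section III defines the thin limit. Section IV derives the JCs and applies them, and Section V concludes.

## II. COSMOLOGICAL NEW MASSIVE GRAVITY SOLUTIONS

The action is

$$
I=\frac1{2\kappa}\int d^3x\sqrt{-g}\left[\varsigma R+\frac1{m^2}\Big(R_{\mu\nu}R^{\mu\nu}-\frac38R^2\Big)-2\lambda m^2\right]+I_{\rm matter},\tag{1}
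$$

with $\kappa>0$, $\varsigma=\pm1$ and $m^2$ of either sign. The field equations are [12]

$$
E_{\mu\nu}\equiv\varsigma G_{\mu\nu}+\lambda m^2g_{\mu\nu}+\frac{\mathcal K_{\mu\nu}}{2m^2}=\kappa T_{\mu\nu},\tag{2}
$$

where

$$
\mathcal K_{\mu\nu}=2\Box R_{\mu\nu}-\tfrac12(\nabla_\mu\nabla_\nu R+g_{\mu\nu}\Box R)-8R_{\mu\alpha}R^\alpha{}_\nu+\tfrac92RR_{\mu\nu}+\big(3R_{\alpha\beta}R^{\alpha\beta}-\tfrac{13}8R^2\big)g_{\mu\nu}.
$$

Let $L=\mathrm{Ric}-\frac14Rg$ be the Schouten tensor, let $l=\operatorname{tr}L$, and put

$$
P=L+\varsigma m^2g,\qquad C_{\alpha\mu\nu}=\nabla_\alpha P_{\mu\nu}-\nabla_\mu P_{\alpha\nu},\qquad B_{\mu\nu}=\nabla^\alpha C_{\alpha\mu\nu}.\tag{3}
$$

Here $C$ is the Cotton tensor, and $B$ is symmetric and traceless. Commuting derivatives in $B$ and substituting $L$ in $\mathcal K$ gives

$$
B=\Box L-\nabla\nabla l-3L^2+(\operatorname{tr}L^2)g,\qquad
\tfrac12\mathcal K=\Box L-\nabla\nabla l-4L^2+lL+\tfrac12(3\operatorname{tr}L^2-l^2)g .
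$$

Hence $\frac12\mathcal K=B-\operatorname{adj}L$, where $\operatorname{adj}$ denotes the adjugate matrix, and

$$
m^2E=(1+\lambda)m^4g-\operatorname{adj}P+B.\tag{4}
$$

This splitting is familiar from the first-order formulation of the theory [17].

The vacua considered in [16] are

$$
ds^2=-f\,dt^2+\frac{dr^2}{f}+H^2d\theta^2,\qquad f=c_0+c_1r+\tfrac12c_2r^2,\tag{5}
$$

with $H=r$ or $H=H_0$ constant. We take $\theta$ of period $2\pi$ and include the extensions across horizons.

To treat both types together, put $F(H)=f(H)$ in the first case and $F(H)=\frac12c_2(H-H_0)^2$ in the second. From now on $c_0,c_1,c_2$ denote the coefficients of $F=c_0+c_1H+\frac12c_2H^2$. The $(t,r)$ surface has constant curvature $-c_2/2$, and on it

$$
|\nabla H|^2=F,\qquad \nabla_a\nabla_bH=\tfrac12F_H\,g_{ab}.\tag{6}
$$

The metric $H^{-2}ds^2$ is the product of a circle and a surface of constant curvature $-c_0$, so $C=0$. The eigenvalues of $P$ are

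$$
P_t=P_r=P_0\equiv\varsigma m^2-\frac{c_2}4,\qquad P_\theta=P_0-\frac{c_1}{2H}.\tag{7}
$$

The vacuum equations are therefore $P_0^2=(1+\lambda)m^4$ and $P_0c_1=0$. For $\lambda>-1$ there are two values of $c_2$, and $c_1=0$. For $\lambda=-1$ we have $c_2=4\varsigma m^2$, and the hair $c_1$ is free.

## III. THIN-SHELL AND THIN-SHELL WORMHOLE CONSTRUCTION

Join two spacetimes, each smooth up to its boundary, along a timelike hypersurface $\Sigma$ with a common induced metric. We work locally on $\Sigma$, in Gaussian coordinates with $|y|\le y_0$:

$$
ds^2=dy^2+h_{ij}(y,x)\,dx^idx^j,\qquad K=\tfrac12h^{-1}\partial_yh=k+A,\qquad\operatorname{tr}A=0.\tag{8}
$$

Tangential tensors are written as mixed $2\times2$ matrices, and the identity matrix is omitted. For both TSs and TSWs the normal $n=\partial_y$ points from the $-$ side to the $+$ side. We write

$$
[X]=X_+-X_-,\qquad \bar X=\tfrac12(X_++X_-),\qquad \Delta=[k].
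$$

A prime denotes $\nabla_y$, which is the ordinary derivative of components in a frame parallel along the normal lines. We also use

$$
\mathsf dX=X'+2kX=\frac{(\sqrt{-h}\,X)'}{\sqrt{-h}}.
$$

A *thickening* of the junction is a family of smooth metrics $dy^2+h_\epsilon$ with two properties:

(a) $h_\epsilon\to h$, with all derivatives, on compact sets disjoint from $\Sigma$.

(b) $h_\epsilon$, $h_\epsilon^{-1}$, $K_\epsilon$ and each of their tangential derivatives are bounded independently of $\epsilon$.

No bound is imposed on normal derivatives of $K_\epsilon$, and no particular profile is assumed. Each member solves (2) with its own source $E_\epsilon/\kappa$.

We say that the stress is *dipolar* if

$$
E_\epsilon=\Phi_1+\mathsf d\Phi_2,\qquad\int\big(|\Phi_1|+|\Phi_2|\big)\,dy\le\text{const},\tag{9}
$$

uniformly in $\epsilon$ and $x$, where $|\cdot|$ is any norm on components. We say that it is *finite* if (9) holds with $\Phi_2=0$. Finite stress describes an ordinary shell. Dipolar stress also allows the double layers of [8].

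## IV. THE JUNCTION CONDITIONS

Let $P_\parallel$ be the tangential block of $P$, and let $X^\circ$ denote the symmetric traceless part of a tangential tensor. Define

$$
\Pi=P_\parallel^\circ,\qquad N=\Pi+kA,\qquad Q_{ij}=(C_{yij})^\circ.\tag{10}
$$

Below, $D$ is the connection of $h$.

**Theorem 1.** *A junction has a thickening with dipolar stress if and only if $[A]=0$. It has one with finite stress if and only if $[A]=0$ and $[N]=0$. For every thickening with dipolar stress and every smooth compactly supported tensor $Y^\mu{}_\nu$,*

$$
\begin{aligned}
\lim_{\epsilon\to0}\int\sqrt{-g_\epsilon}\,(E_\epsilon)^\mu{}_\nu Y^\nu{}_\mu={}&\int_{y\neq0}\sqrt{-g}\,E^\mu{}_\nu Y^\nu{}_\mu\\
&+\kappa\int_\Sigma\sqrt{-h}\,\Big\{\operatorname{tr}(SY_\parallel)+\operatorname{tr}(A\mu)Y^y{}_y-W\!\cdot\operatorname{div}\mu-\operatorname{tr}(\mu Y_\parallel')\Big\},
\end{aligned}\tag{11}
$$

*where $W^i=Y^i{}_y+h^{ij}Y^y{}_j$ and*

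$$
\kappa m^2\mu=[N],\qquad
\kappa m^2S=[Q]+\Delta\operatorname{adj}\bar P_\parallel+\frac{\Delta^3}{12}-\bar k[N]-\tfrac12\operatorname{tr}(A[N]).\tag{12}
$$

Thus $\mu$ is the strength of the double layer. When it vanishes we have an *ordinary shell*, with

$$
\boxed{\,[A]=0,\qquad[\Pi]+\Delta A=0,\qquad\kappa m^2S=[Q]+\Delta\operatorname{adj}\bar P_\parallel+\frac{\Delta^3}{12}\,}\tag{13}
$$

Here $\operatorname{adj}X=\operatorname{tr}X-X$ is the two-dimensional adjugate. The jump $\Delta$ need not vanish, and the Ricci scalar contains the impulse $-4\Delta\,\delta(y)$.

### A. The field equations in Gaussian coordinates

Let $\gamma$ be the Gauss curvature of $h$, and let $q=\frac12\operatorname{tr}A^2$. Write $P_{yy}=w$, $P_{yi}=v_i$ and $P_\parallel=\psi+\Pi$. The Gauss, Codazzi and Riccati equations give

$$
\begin{aligned}
w&=\varsigma m^2-k'-\tfrac12(k^2+3q+\gamma),&\qquad\psi&=\varsigma m^2+\tfrac12(\gamma+q-k^2),\\
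v&=\operatorname{div}A-Dk,&N&=-A'-kA.
\end{aligned}\tag{14}
$$

The derivative $k'$ occurs only in $w$. Since $\operatorname{adj}P$ is linear in $w$, it contains no $k'^2$.

We use $\Gamma^y_{ij}=-K_{ij}$ and $\Gamma^i_{yj}=K^i{}_j$, together with the trace and cyclic identities of $C$. The Cotton components are

$$
C_{yij}=\big(P_\parallel'+KP_\parallel-wK-Dv\big)_{ij}\equiv Q_{ij}+\Omega_{ij},
$$

$$
C_{liy}=2\Omega_{il},\qquad C_{iyy}=b_i,\qquad C_{lij}=h_{lj}b_i-h_{ij}b_l,
$$

with $\Omega$ antisymmetric. In two dimensions, $AX+XA=\operatorname{tr}(AX)$ for symmetric traceless $X$, and $A\Omega=-\Omega A$. Substituting (14), we find

$$
\begin{aligned}
Q&=\mathsf dN+(\gamma+2q)A-(Dv)^\circ,\\
\Omega_{ij}&=\tfrac12(AN-NA)_{ij}-D_{[i}v_{j]},\\
b&=\operatorname{div}\Pi-D\psi+kv-Av.
\end{aligned}\tag{15}
$$

One more divergence gives

$$
\begin{aligned}
B_{ij}&=\big(\mathsf d(Q+\Omega)-K(Q+\Omega)+2\Omega K\big)_{ij}+D_jb_i-h_{ij}\operatorname{div}b,\\
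B_{yy}&=\operatorname{tr}(AQ)+\operatorname{div}b,\\
B_{yi}&=(Kb)_i-D^l(Q+\Omega)_{li}.
\end{aligned}
$$

Since $B$ is symmetric, we may symmetrize the first line. With $E_\parallel=e+E^\circ$, Eq. (4) becomes

$$
\begin{aligned}
m^2E^\circ&=Q'+kQ+w\Pi+3\Omega A+(Db)^\circ-(v\otimes v)^\circ,\\
m^2e&=(1+\lambda)m^4-w\psi+\tfrac12\big(v^2-\operatorname{tr}(AQ)-\operatorname{div}b\big),\\
m^2E_{yy}&=(1+\lambda)m^4-\psi^2+\tfrac12\operatorname{tr}\Pi^2+\operatorname{tr}(AQ)+\operatorname{div}b,\\
m^2E_{yi}&=(\psi v-\Pi v+Kb)_i-D^l(Q+\Omega)_{li}.
\end{aligned}\tag{16}
$$

As a check, take $\varsigma=1$ and $h=-e^{2zy}dt^2+e^{2y}dx^2$ with generic $z$. Then (16) gives $2m^2=z^2-3z+1$ and $2\lambda m^2=-(z^2+z+1)$. These are the known Lifshitz couplings [18], where $m^2$ is defined with the opposite sign.

Call an expression *tame* if it is built from $h^{\pm1}$, $K$ and their tangential derivatives. Tame expressions are uniformly bounded in a thickening. Call an expression *regular* if it is a polynomial in $N$ plus a linear tangential differential operator applied to $N$, with all coefficients tame.

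We will use three facts:

- $w+k'$ is tame.
- $\gamma'=-2k\gamma+\operatorname{div}\operatorname{div}A-D^2k$ is tame.
- The commutator of $\nabla_y$ with $D$ is a tangential operator with tame coefficients.

Now set

$$
Z=Q-kN+\tfrac12k^2A,\qquad\zeta=k\psi+\tfrac13k^3-\tfrac12\operatorname{tr}(AN).\tag{17}
$$

Differentiation gives

$$
Q'+kQ+w\Pi-\mathsf dZ=(w+k')\Pi+k(N'-Q)+2k^2N-\tfrac12k^2A'-k^3A,
$$

$$
\zeta'=k'\psi+\tfrac12k(\gamma+q)'-\tfrac12\big(\operatorname{tr}AN\big)'.
$$

By (14) and (15), both $A'$ and $N'-Q$ are affine in $N$ with tame coefficients. Hence

$$
\begin{aligned}
m^2E^\circ&=\mathsf dZ+(D\operatorname{div}N)^\circ+\mathcal LN+\text{tame},\\
m^2e&=\mathsf d\zeta+\text{regular},\\
m^2E_{yy}&=\mathsf d\operatorname{tr}(AN)+\text{regular},\\
m^2E_{yi}&=-\mathsf d(\operatorname{div}N)_i+\text{regular},
\end{aligned}\tag{18}
$$

where $\mathcal L$ is an algebraic linear map with tame coefficients. Every occurrence of $k'$, $N'$ and $N''$ now lies inside a total normal derivative.

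### B. Proof of Theorem 1

We omit the subscript $\epsilon$ where no confusion can arise.

*Necessity.* Since $N=-A'-kA$, we have

$$
(D\operatorname{div}N)^\circ=-\mathsf d(D\operatorname{div}A)^\circ+\text{tame}.
$$

Write $m^2E^\circ=\Phi_1+\mathsf d\Phi_2$ with the bounds (9), and put $Z_1=Z-(D\operatorname{div}A)^\circ-\Phi_2$. Equations (15), (17) and (18) give

$$
\mathsf dN=Z_1+kN+\Phi_2+\text{tame},\qquad\mathsf dZ_1=-\mathcal LN+\Phi_1+\text{tame}.\tag{19}
$$

The parallel frame and its inverse are bounded, because $K$ is. On each normal line, (19) is therefore a linear system of ordinary differential equations with bounded coefficients and a source bounded in $L^1$.

By (a) and (9), each line has a point in $-y_0\le y\le-y_0/2$ where $N$ and $Z_1$ are bounded uniformly. Gronwall's inequality then bounds them on the whole line. Thus $A'=-N-kA$ is bounded, the $A_\epsilon$ are uniformly Lipschitz in $y$, and $[A]=0$. If $\Phi_2=0$, the first equation of (19) also bounds $N'$, and so $[N]=0$.

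*The limit.* We now know that $N_\epsilon$ is bounded. Pair (18) with $Y$.

In the regular terms, move all tangential derivatives off $N$ by partial integration. The resulting integrands are bounded and converge for $y\ne0$. By dominated convergence they contribute only to the bulk integral.

In a term $\mathsf dX$, use

$$
\int\sqrt{-h}\;\mathsf dX\cdot Y\,dy=-\int\sqrt{-h}\;X\cdot Y'\,dy .
$$

The relevant derivatives $\partial_yY^y{}_y$, $W'$ and $Y_\parallel'=\partial_yY_\parallel+AY_\parallel-Y_\parallel A$ are tame. Dominated convergence again applies, after one tangential partial integration in the $yi$ component. Undoing the partial integrations separately on $y>0$ and $y<0$ leaves the bulk term and the surface term $[X]\cdot Y$. This treats the last three lines of (18).

For the first line, note that $Z-\mathsf dN$ is bounded. A second partial integration gives

$$
\int\sqrt{-h}\,\operatorname{tr}\big\{NY_\parallel''-(Z-\mathsf dN)Y_\parallel'\big\}.
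$$

The tensor $Y_\parallel''$ involves $A'$ but not $k'$, so it is bounded and the limit can be taken. In the limit $Y_\parallel'$ is continuous, because $[A]=0$. Undoing both partial integrations leaves the surface term $\operatorname{tr}([Z]Y_\parallel-[N]Y_\parallel')$.

This proves (11) with $\kappa m^2S=[Z]+[\zeta]$. Finally, $\psi+\frac12k^2$ is continuous by (14), so

$$
[k\psi+\tfrac13k^3]=\Delta\bar\psi+\frac{\Delta^3}{12},\qquad[-kN+\tfrac12k^2A]=-\bar k[N]-\Delta\bar\Pi .
$$

Since $\operatorname{adj}\bar P_\parallel=\bar\psi-\bar\Pi$, we obtain (12).

*Sufficiency.* Suppose $[A]=0$. In a parallel orthonormal frame, mollify $k$ and the components of $N$ in $y$, obtaining $k_\epsilon$ and $N_\epsilon$. Define $A_\epsilon$ and a coframe $\vartheta_\epsilon^a$ by the linear equations

$$
\partial_yA_\epsilon=-k_\epsilon A_\epsilon-N_\epsilon,\qquad\partial_y\vartheta_\epsilon^a=(k_\epsilon+A_\epsilon)^a{}_b\,\vartheta_\epsilon^b,
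$$

with the original data at $y=0$. The original metric solves the unmollified system, so $h_\epsilon=\eta_{ab}\vartheta_\epsilon^a\vartheta_\epsilon^b$ satisfies (a) and (b).

Moreover, $N_\epsilon$ is bounded and $k_\epsilon'$, $N_\epsilon'$ are bounded in $L^1(dy)$, together with all their tangential derivatives. By (18) the stress is dipolar. If also $[N]=0$, then $N_\epsilon'$ is bounded and $N_\epsilon''$ is bounded in $L^1(dy)$, so the stress is finite. ∎

For $\Delta=0$, the expression for $C_{yij}$ reduces (12) to

$$
\kappa m^2S_{ij}=[\nabla_yL_{ij}]-\tfrac14[R]K_{ij},
$$

which is the RSV formula for these couplings. The solutions with $\Delta\ne0$ lie outside the framework of [8,9]. Individual terms of (2) need not converge for them, although their sum does.

One consequence requires no symmetry. In a vacuum of constant curvature, which includes the rotating BTZ black hole, $P=P_0g$ and $\Pi=v=Q=0$. An ordinary shell between two such vacua therefore has $\Delta A=0$. Where $\Delta\neq0$ we get $A=0$, and then $v=0$ makes $k_\pm$ locally constant. A connected junction thus either has $\Delta=0$ and $S=0$, or is a totally umbilic wall with constant tension.

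### C. Circular junctions

Consider two vacua (5) of the same theory, joined along a circular shell with proper time $\tau$ and induced metric $-d\tau^2+a(\tau)^2d\theta^2$. Put $\beta=n^\mu\partial_\mu H$. The junction is a TS if $\beta_\pm>0$, and a TSW if $\beta_-<0<\beta_+$.

The principal curvatures are $K_\theta=\beta/a$ and $K_\tau$, where $\nabla_uu=K_\tau n$ for the unit velocity $u$. On each side, (6) gives

$$
\beta^2=F(a)+\dot a^2,\qquad\dot\beta=K_\tau\dot a,\qquad\ddot a=K_\tau\beta-\tfrac12F_a.\tag{20}
$$

The condition $[A]=0$ says that $[K_\tau]=[K_\theta]=\Delta$. Thus $[\beta]=a\Delta$ and $[\dot\beta]=\dot a\Delta$, so **$\Delta$ is constant**.

Suppose first that $\Delta=0$. Then $[F]=[F_a]=0$ at the shell. If $[c_2]\ne0$, we would have $\lambda>-1$ and $c_1^\pm=0$, giving $[F_a]=[c_2]a\neq0$. Hence $[c_2]=0$ and $F_+\equiv F_-$.

The two $(t,r)$ surfaces now have equal constant curvature and meet along a curve of equal geodesic curvature, so they join smoothly. So does $H$, which solves the same linear Hessian equation (6) with the same data. There is no shell and no double layer. This recovers the no-go result of [16], now including moving shells and double layers. Two product spacetimes always fall in this case, since $\beta_\pm=0$. The wormholes of [16] are therefore unbroken product spacetimes.

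Suppose now that $\Delta\ne0$. The jumps of the first and third equations of (20) give

$$
\beta_\pm=\frac{[F]}{2\Delta a}\pm\frac{\Delta a}2,\qquad K_\tau^\pm=\frac{d\beta_\pm}{da}.\tag{21}
$$

The motion obeys

$$
\dot a^2+V=0,\qquad\ddot a=-\tfrac12V_a,\qquad V=F_\pm-\beta_\pm^2=\bar F-\frac{\Delta^2a^2}4-\frac{[F]^2}{4\Delta^2a^2}.\tag{22}
$$

Conversely, take a positive solution of (22). On each side choose the curve with the curvature $K_\tau^\pm$ in (21) and with initial data $(a,\dot a,\beta_\pm)$. These data are admissible by the first equation of (22). A side is a product spacetime exactly when $\dot a=\beta=F_a=0$ initially. Uniqueness for the last two equations of (20) shows that $H=a(\tau)$ along both curves, and (21) gives $[A]=0$.

Equations (7) and (21) now yield

$$
\Pi=\frac{c_1}{4a}\operatorname{diag}(1,-1),\qquad\Delta A=-\Big(\frac{[c_0]}{2a^2}+\frac{[c_1]}{4a}\Big)\operatorname{diag}(1,-1).
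$$

Therefore

$$
[N]=-\frac{[c_0]}{2a^2}\operatorname{diag}(1,-1).\tag{23}
$$

When $[c_0]=0$, we insert (7) and $Q=0$ in (13). With $S=\operatorname{diag}(-\sigma,p)$, the result is

$$
\sigma=T+\frac Ma,\qquad p=-T,\qquad T=-\frac{\Delta}{\kappa m^2}\Big(\bar P_0+\frac{\Delta^2}{12}\Big),\qquad M=\frac{\Delta\bar c_1}{2\kappa m^2}.\tag{24}
$$

Since $[c_1][c_2]=0$ in every case, the potential becomes

$$
V=c_0-\frac{[c_1]^2}{4\Delta^2}+\bar c_1a+\omega^2a^2,\qquad\omega^2=\frac{\bar c_2}2-\frac{\Delta^2}4-\frac{[c_2]^2}{16\Delta^2}.\tag{25}
$$

We have proved the following classification.

**Theorem 2.** *The non-smooth circular junctions between vacua (5) that admit dipolar stress are exactly those given by (21) and (22), with constant $\Delta\ne0$. They carry a double layer if and only if $c_0^+\ne c_0^-$. Otherwise the shell consists of a constant tension $T$ and dust of conserved mass $2\pi M$, and it moves in the quadratic potential (25).*

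A static ordinary shell has $V(a_0)=V_a(a_0)=0$. Following [3], we call it *radially stable* if $V_{aa}=2\omega^2>0$. Since $V$ is quadratic, all ordinary shells with nearby constants then oscillate harmonically with small amplitude for all time.

Stability requires $\bar c_1=-2\omega^2a_0<0$, and hence $\lambda=-1$. At this coupling $P_0=0$, and a static shell with $\omega^2\neq0$ has

$$
\begin{gathered}
\omega^2=2\varsigma m^2-\frac{\Delta^2}4,\qquad a_0=-\frac{\bar c_1}{2\omega^2},\qquad c_0=\frac{[c_1]^2}{4\Delta^2}+\frac{\bar c_1^2}{4\omega^2},\\
\sigma+p=-\frac{\Delta\omega^2}{\kappa m^2},\qquad p=\frac{\Delta^3}{12\kappa m^2}.
\end{gathered}\tag{26}
$$

For $\omega^2>0$, both $\sigma+p$ and $-p$ have the sign of $-\Delta/m^2$. This gives the next result.

**Theorem 3.** *A static ordinary shell is radially stable if and only if $\lambda=-1$ and $0<\Delta^2<8\varsigma m^2$. A stable shell satisfies the dominant energy condition if $\varsigma\Delta<0$, and violates the null energy condition otherwise.*

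In the stable case the vacua are asymptotically anti-de Sitter (AdS), with radius given by $\ell^{-2}=2\varsigma m^2$.

#### 1. TS construction

Take $\varsigma=1$, $m^2>0$ and $\lambda=-1$. For this choice the hairy black holes have positive entropy [15]. For $0<\delta<\pi/4$, set

$$
f_-=1+\frac{r^2}{\ell^2},\qquad f_+=1-\frac{2r}{\ell}\sin2\delta+\frac{r^2}{\ell^2},\qquad\Delta=-\frac{2\sin\delta}\ell,\qquad a_0=\ell\tan\delta.\tag{27}
$$

These values satisfy (26), with $\omega^2=\cos^2\delta/\ell^2$. Equation (21) gives $\beta_-=1/\cos\delta$ and $\beta_+=\cos2\delta/\cos\delta$, both positive. The surface stress is

$$
\sigma=\frac{4\sin\delta}{\kappa\ell}\Big(\cos^2\delta+\tfrac13\sin^2\delta\Big),\qquad p=-\frac{4\sin^3\delta}{3\kappa\ell},\tag{28}
$$

so $\sigma>|p|$. This is a radially stable TS with a regular AdS interior and a hairy exterior without horizons.

The same theory also describes collapse. Keep the AdS interior and take $c_1^+<-2/\ell$, so that the exterior is a black hole. For small $\Delta<0$, Eq. (25) has $V(0)<0$ and a single positive root $a_{\max}\simeq\ell|c_1^+|/(2|\Delta|)$. This root lies outside the horizon, and $\beta_\pm>0$ there. A shell released from $a_{\max}$ reaches $a=0$ in finite proper time, with $T>0$ and $M>0$ throughout. It is a timelike counterpart of the null collapse in [15].

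#### 2. TSW construction

A TSW has $\Delta=[\beta]/a>0$. By Theorem 3, a radially stable TSW obeying the null energy condition requires $\lambda=-1$, $\varsigma=-1$ and $m^2<0$. At these couplings such wormholes exist. For $0<\delta<\pi/2$, take

$$
f_\pm=1-\frac{2r}\ell\cos\delta+\frac{r^2}{\ell^2},\qquad\Delta=\frac{2\sin\delta}\ell,\qquad a_0=\frac\ell{\cos\delta}.\tag{29}
$$

There are no horizons, and the surface stress is again (28). Asymmetric examples follow from (26) with $0<|[c_1]|<\Delta^2a_0$.

These couplings reverse the overall sign of the gravitational action relative to those used in (27). Theorem 3 shows that, within the family (5), this reversal is unavoidable for a stable throat made of ordinary matter.

Without the reversal, ordinary matter can still support an unstable throat. Take $\varsigma=1$, $m^2>0$, $\lambda=-1$, equal hair $c_1>0$ on both sides, and $\Delta\ge\sqrt{24m^2}$. Then (26) gives $\omega^2<0$, $c_0<0$ and

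$$
p>0,\qquad\sigma-p=\frac{\Delta}{\kappa m^2}\Big(\frac{\Delta^2}{12}-2m^2\Big)\ge0.
$$

The null, weak, strong and dominant energy conditions all hold. Each side is the exterior of a hairy black hole. The throat lies outside its only horizon, because $f(a_0)=\Delta^2a_0^2/4>0$.

For $\lambda>-1$, a symmetric TSW on the branch $P_0<0$ has $S=0$ when $\Delta^2=-12P_0$. It moves according to $\dot a^2+c_0+\omega^2a^2=0$. Similar vacuum throats are known in Gauss-Bonnet gravity [19]. Here only the limiting stress is shown to vanish, and we do not claim that the layer can be smoothed in vacuum.

#### 3. Smooth layers obeying the dominant energy condition

A positive surface energy could conceal exotic matter inside the layer. We now show that (27) and (29) need none. With $\lambda=-1$ and $2\varsigma m^2=\ell^{-2}$, consider

$$
ds^2=\frac{\ell^2}{U(\chi)^2}\big(-dt^2+d\chi^2+\sin^2\!\chi\,d\theta^2\big).\tag{30}
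$$

Put $j=U+U_{\chi\chi}$ and $\mathcal I=U\sin\chi+U_\chi\cos\chi$, so that $\mathcal I_\chi=j\cos\chi$. The conformal transformation law of $L$ gives

$$
P_t=\frac{1-U^2-U_\chi^2}{2\ell^2},\qquad P_\chi=P_t+\frac{Uj}{\ell^2},\qquad P_\theta=P_t+\frac{U\mathcal I}{\ell^2\sin\chi}.\tag{31}
$$

Since $B=0$, Eq. (4) gives the exact density and pressures

$$
\kappa m^2(\rho,\ p_\chi,\ p_\theta)=(P_\chi P_\theta,\ -P_tP_\theta,\ -P_tP_\chi).\tag{32}
$$

For $U=\cos(\chi-\varphi)$, the metric is the vacuum with $r=\ell\sin\chi/U$, $c_0=1$ and $c_1=-2\sin\varphi/\ell$. Both shells therefore correspond to

$$
U_0=\cos(|s|-d),\qquad s=\chi-\chi_0,
$$

with $(\chi_0,d)=(\delta,\delta)$ for (27) and $(\chi_0,d)=(\pi/2,-\delta)$ for (29). In both cases $d/m^2>0$.

Choose a smooth even function $\phi_\epsilon\ge0$, supported in $|s|\le\epsilon$ and nonincreasing in $|s|$, with $\int\phi_\epsilon\cos s\,ds=1$. Set $U=\phi_\epsilon*U_0$. Then $U=U_0$ for $|s|\ge\epsilon$, so the vacuum regions are unchanged, and $j=2\phi_\epsilon\sin d$.

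For $-\epsilon\le s\le0$, let $J=\int_{-\epsilon}^sj\,ds$. Then

$$
U_\chi=-\sin d+J+O(\epsilon),\qquad 0\le \frac J{\sin d}\le1+O(\epsilon^2).
$$

Monotonicity of $\phi_\epsilon$ gives $|J|\le\epsilon|j|$. Integrating $\ell^2\partial_\chi P_t=-U_\chi j$, we find

$$
\ell^2P_t=J\big(\sin d-\tfrac12J+O(\epsilon)\big).
$$

For small $\epsilon$ it follows that $0\le\ell^2P_t\le2\epsilon|j|$. By evenness this holds throughout the layer.

There $U=\cos d+O(\epsilon)>0$. Hence $|P_\chi|\ge P_t$, and $P_\chi$ has the sign of $d$ wherever $j\ne0$.

For the TS, $\mathcal I$ vanishes in the interior and $j\cos\chi\ge0$, so $\mathcal I\ge0$. For the TSW, $\mathcal I=\cos\delta+O(\epsilon)>0$. In both cases $P_\theta\ge P_t$. Equation (32) now gives

$$
\rho\ge|p_\chi|,\qquad\rho\ge|p_\theta|
$$

at every point. Integrating (32) against the proper length $\ell\,d\chi/U$ and letting $\epsilon\to0$ reproduces (28). This is an independent check of the JCs (13).

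## V. CONCLUSION

Among layers with bounded extrinsic curvature, an ordinary shell in CNMG requires exactly that $h$, $A$ and $\Pi+kA$ be continuous. The mean curvature may jump, and the surface stress (13) does not depend on how the layer is resolved. The RSV conditions are the special case $\Delta=0$, and the nonexistence results of [16] hold only in that case.

For the vacua (5) we found all circular junctions. The jump of $c_0$ measures the double layer. Ordinary shells consist of tension and dust, and their motion is elementary. At $\lambda=-1$ they include radially stable TSs with an AdS interior and, for the opposite sign of the action, radially stable TSWs. Both satisfy the dominant energy condition, and the explicit examples continue to do so after smoothing.

Our stability statement concerns radial motion with the bulk kept in the family (5). It does not cover noncircular perturbations or perturbations that excite the massive graviton. Since Theorem 1 assumes no symmetry, it supplies the matching conditions for that problem, and also for shells in Lifshitz and warped backgrounds.
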